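# The multivariate skew hook-length formula by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the multivariate form of Naruse's hook-length formula for skew shapes. The recurrence behind the formula follows from inclusion–exclusion on a $2\times2$ square and one telescoping sum. The proof uses no determinants, symmetric functions, lattice paths, insertion algorithms, integrals or Yang–Baxter equation.

## 1. The theorem and its known proofs

A *box* is a pair $u=(i,j)$ of positive integers, in matrix coordinates. Boxes are ordered componentwise, and a Young diagram is a finite downward-closed set of boxes. We write
$$u^{\downarrow}=(i+1,j),\qquad u^{\to}=(i,j+1),\qquad u+k=(i+k,j+k).$$
Thus $u+k$ is $u$ moved $k$ steps down its diagonal. We write $u\lessdot v$, and say that $v$ *covers* $u$, if $v\in\{u^\downarrow,u^\to\}$.

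Fix a Young diagram $\lambda$. An *excited move* on a set $D\subseteq\lambda$ replaces a box $u\in D$ by $u+1$, provided that $u+1\in\lambda$ and none of $u^\downarrow,u^\to,u+1$ lies in $D$. For a Young diagram $\mu\subseteq\lambda$, the set $\mathcal E(\lambda/\mu)$ of *excited diagrams* consists of all sets obtainable from $\mu$ by excited moves. The set $\mathrm{SYT}(\lambda/\mu)$ of *standard tableaux* consists of the order-preserving bijections $T:\lambda/\mu\to\{1,\dots,|\lambda/\mu|\}$.

Let $z_c$ $(c\in\mathbb Z)$ be indeterminates. The *weight* of a finite set $S$ of boxes is $z(S)=\sum_{(i,j)\in S}z_{j-i}$. Let $h(u)$ be the weight of the *hook* of $u$, which consists of the boxes $v\in\lambda$ with $v\ge u$ lying in the row or column of $u$. In particular $h(u)=0$ for $u\notin\lambda$.

**Theorem.** *For all Young diagrams $\mu\subseteq\lambda$,*
$$\sum_{T\in \mathrm{SYT}(\lambda/\mu)}\ \prod_{k=1}^{|\lambda/\mu|}\frac1{z(\{u:T(u)\ge k\})}
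\;=\;\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}\frac1{h(u)}. \tag{1}$$

This is the main theorem of Panova and Petrov [PP, Theorem 1.1]. To obtain their notation, let $n$ be the number of rows of $\lambda$, let $\lambda'$ be its transpose, and put $z_c=t_{n+c+1}-t_{n+c}$. These differences are algebraically independent, so the substitution loses nothing. Summing along rows and along hooks gives
$$z(\lambda/\nu)=\sum_{i=1}^n\bigl(t_{\lambda_i+n-i+1}-t_{\nu_i+n-i+1}\bigr),\qquad
h(i,j)=t_{\lambda_i+n-i+1}-t_{j+n-\lambda'_j}$$
for Young diagrams $\nu\subseteq\lambda$ and boxes $(i,j)\in\lambda$. These are exactly the denominators in their formula (MHLF).

### Previous work

Setting all $z_c=1$ gives Naruse's formula [N], which arose from equivariant Schubert calculus [IN] and extends the classical hook-length formula [FRT]. Morales, Pak and Panova proved Naruse's formula using factorial Schur functions, the Hillman–Grassl correspondence, and determinants of border strips [MPP1, MPP2]. Naruse and Okada extended it to $d$-complete posets using equivariant $K$-theory [NO]. The case $\mu=\varnothing$ of (1) is due to Pak and Postnikov. The general case was conjectured by Grinberg and proved by Konvalinka [K2, §5]; see [GKMK] for this history.

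The most direct known proofs of (1) reduce it, by an easy induction, to a Pieri-type recurrence for sums over excited diagrams. This is equation (5) below, and it carries all the difficulty. It has been proved in the following ways.

| Source | Tools used for the recurrence |
|---|---|
| Konvalinka [K1, K2] | An insertion algorithm on bicolored tableaux, repeated until its output fits in $\lambda$, with proofs of termination and bijectivity |
| Grinberg, Korniichuk, Molokanov, Khomych [GKMK] | Flagged tableaux, a flagged Jacobi–Trudi formula, and determinant identities |
| Panova, Petrov [PP, §4] | Two evaluations of a multiple contour integral, the Lindström–Gessel–Viennot lemma, and flagged tableaux |
| Panova, Petrov [PP, §5] | A five-vertex model, the Yang–Baxter equation, Maya diagrams, and an asymptotic expansion of a transfer matrix |

One can also combine the Pieri rule for factorial Schur functions [MS] with the theorem that their specializations are sums over excited diagrams [IN, Kr]. The work then lies in those two results.

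### What is new

The new contribution is the direct proof of the recurrence in Section 3. It replaces the tools in the table by a regrouping of a finite sum and the identity $(x-y)(x+y)=x^2-y^2$.

The encoding in Section 2 is standard. It appears in [K1] and is equivalent to the flagged tableaux of [Kr, MPP1]. The induction in Section 4 is also standard; compare [MS, Proposition 3.2]. We prove both, so the argument relies on no cited result. The bounds $a_u,b_u$ in Section 3, and the pairing of a maximum with a minimum, are familiar from piecewise-linear toggles, as in [P].

## 2. Setup

### Quadrant weights

For any box $u$, put
$$q(u)=z(\{v\in\lambda: v\ge u\}).$$
Then $q(1,1)=z(\lambda)$, and $q$ vanishes outside $\lambda$. We set $q(u+\infty)=0$. A hook is the difference of two quadrants, so
$$h(u)=q(u)-q(u+1)\qquad\text{for every box }u. \tag{2}$$
By inclusion–exclusion,
$$z(\{u\})=q(u)-q(u^\downarrow)-q(u^\to)+q(u+1)\qquad\text{for }u\in\lambda. \tag{3}$$

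### Recording how far each box has moved

For a Young diagram $\mu$, let $R(\mu)$ be the set of weakly increasing maps $r:\mu\to\{0,1,2,\dots\}$. For $r\in R(\mu)$, put $D_r=\{u+r_u:u\in\mu\}$.

**Lemma.** *The boxes $u+r_u$ are distinct. For $\mu\subseteq\lambda$, the map $r\mapsto D_r$ is a bijection from $R^*=\{r\in R(\mu):D_r\subseteq\lambda\}$ onto $\mathcal E(\lambda/\mu)$.*

*Proof.* Since $r$ is weakly increasing, the boxes on each diagonal stay distinct and keep their order. Hence $D_r$ determines $r$.

Let $B=\{(1,0),(0,1),(1,1)\}$. The box $v+r_v$ blocks the move of $u+r_u$ exactly when
$$(v-u)+(r_v-r_u)(1,1)\in B.$$
In that case $u$ and $v$ lie on equal or adjacent diagonals, so they are comparable. If $v\le u$, both summands are nonpositive, which is impossible. So $v>u$, both summands are nonnegative, and the first is nonzero. Blocking is therefore equivalent to the conditions $v-u\in B$ and $r_v=r_u$. Such a $v\in\mu$ exists exactly when raising $r_u$ by $1$ would destroy monotonicity.

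Thus excited moves are precisely the unit increases of one entry that stay in $R^*$. Since $D_0=\mu$, it remains to show that every $r\in R^*$ is reached from $0$ by such steps. If $r\neq0$, lower $r_u$ by $1$ at a minimal box $u$ with $r_u>0$. The result lies in $R^*$, and induction finishes the proof. ∎

For any Young diagram $\mu$, define
$$w(r)=\prod_{u\in\mu}h(u+r_u),\qquad Z_\mu=\sum_{r\in R(\mu)}w(r).$$
We have $w(r)=0$ unless $D_r\subseteq\lambda$. So the sum has finitely many nonzero terms, and $Z_\mu=0$ if $\mu\not\subseteq\lambda$. For $\mu\subseteq\lambda$, the Lemma gives
$$Z_\mu=\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in D}h(u). \tag{4}$$

## 3. The recurrence

Call a box $u\notin\mu$ *addable* if $\mu\cup\{u\}$ is a Young diagram.

**Proposition.** *For $\mu\subseteq\lambda$,*
$$z(\lambda/\mu)\,Z_\mu=\sum_{u\text{ addable}}Z_{\mu\cup\{u\}}. \tag{5}$$

*Proof.* Extend each $r\in R(\mu)$ to all boxes by setting $r_u=\infty$ for $u\notin\mu$. For every box $u$, let
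$$a_u=\max_{v\lessdot u}r_v,\qquad b_u=\min_{v\gtrdot u}r_v,$$
with $a_{(1,1)}=0$. These are the lower and upper bounds imposed on $r_u$ by its neighbors. Put
$$\delta_u(r)=q(u+a_u)+q(u+b_u+1)-q(u+r_u)-q(u+r_u+1).$$
Sums over $u$ or $v$ below run over all boxes. They have finitely many nonzero terms because $q$ vanishes outside $\lambda$.

**Step 1: regrouping.** We claim that if $D_r\subseteq\lambda$, then
$$z(\lambda/\mu)=\sum_u\delta_u(r). \tag{6}$$
Moving a box along its diagonal preserves its weight, so $z(\lambda/\mu)=z(\lambda)-z(D_r)$. Applying (3) to each box of $D_r$ gives
$$z(\lambda/\mu)=\Bigl[q(1,1)+\sum_v\sum_{u\lessdot v}q(v+r_u)\Bigr]-\sum_u\bigl(q(u+r_u)+q(u+r_u+1)\bigr).$$
Consider the contribution of each box $v$ to the square bracket.

- The box $v=(1,1)$ covers nothing. We assign it the term $q(1,1)=q(v+a_v)$.
- Any other box $v$ in the first row or column covers exactly one box, and contributes $q(v+a_v)$.
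- The remaining boxes are $v=u+1$, with $u$ arbitrary. Such a box covers $u^\downarrow$ and $u^\to$. The larger of their two entries is $a_v$ and the smaller is $b_u$. So $v$ contributes $q(v+a_v)+q(u+b_u+1)$.

The bracket therefore equals $\sum_u\bigl(q(u+a_u)+q(u+b_u+1)\bigr)$, which proves (6).

Multiply (6) by $w(r)$ and sum over $r$. Since $w(r)=0$ when $D_r\not\subseteq\lambda$, we get
$$z(\lambda/\mu)\,Z_\mu=\sum_u S_u,\qquad\text{where}\quad S_u=\sum_{r\in R(\mu)}w(r)\,\delta_u(r).$$

**Step 2: boxes of $\mu$ contribute zero.** Let $u\in\mu$, and fix all entries of $r$ except $k=r_u$. This fixes $a=a_u$ and $b=b_u$, and $k$ ranges over the integers with $a\le k\le b$. Write $q_k=q(u+k)$. By (2), $w(r)$ is $q_k-q_{k+1}$ times a factor independent of $k$. The sum over $k$ telescopes:
$$\sum_{k=a}^{b}(q_k-q_{k+1})\bigl((q_a+q_{b+1})-(q_k+q_{k+1})\bigr)
=(q_a-q_{b+1})(q_a+q_{b+1})-(q_a^2-q_{b+1}^2)=0.$$
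This includes the case $b=\infty$, because $q_k=0$ for large $k$. Hence $S_u=0$.

**Step 3: the other boxes give the right side.** Let $u\notin\mu$. Then $r_u=b_u=\infty$, so $\delta_u(r)=q(u+a_u)$. If $u$ is not addable, it covers a box outside $\mu$, so $a_u=\infty$ and $S_u=0$. If $u$ is addable, then $a_u$ is finite, and (2) gives
$$\delta_u(r)=\sum_{k\ge a_u}h(u+k).$$
The integers $k\ge a_u$ are exactly the entries at $u$ that extend $r$ to an element of $R(\mu\cup\{u\})$. Hence $S_u=Z_{\mu\cup\{u\}}$. ∎

## 4. Proof of the Theorem

Let $F_\mu$ and $G_\mu$ be the left and right sides of (1). Both equal $1$ when $\mu=\lambda$.

Suppose $\mu\ne\lambda$. In $F_\mu$, the factor with $k=1$ is always $1/z(\lambda/\mu)$. The entry $1$ of a standard tableau occupies an addable box $u\in\lambda$. The other entries, lowered by $1$, form an arbitrary standard tableau of shape $\lambda/(\mu\cup\{u\})$. Therefore
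$$z(\lambda/\mu)\,F_\mu=\sum_{u\in\lambda\text{ addable}}F_{\mu\cup\{u\}}.$$
By (4), $G_\mu=Z_\mu/\prod_{u\in\lambda}h(u)$. Since $Z_\nu=0$ for $\nu\not\subseteq\lambda$, the Proposition shows that $G_\mu$ satisfies the same recurrence. As $z(\lambda/\mu)\neq0$, induction on $|\lambda/\mu|$ gives $F_\mu=G_\mu$. ∎

## 5. An example and a remark

**Example.** Take $\lambda=(4,3)$, $\mu=(2)$ and all $z_c=1$, as in [K1]. Then
$$q=\begin{matrix}7&5&3&1\\3&2&1&\end{matrix}\qquad\qquad h=\begin{matrix}5&4&3&1\\3&2&1&\end{matrix}$$
There are three excited diagrams, and the proof of the Proposition sums the following table in two ways.

| $(r_{11},r_{12})$ | $w(r)$ | $\delta_{11}$ | $\delta_{12}$ | $\delta_{13}$ | $\delta_{21}$ |
|---|---|---|---|---|---|
| $(0,0)$ | $20$ | $0$ | $-1$ | $3$ | $3$ |
| $(0,1)$ | $5$ | $-2$ | $4$ | $0$ | $3$ |
| $(1,1)$ | $2$ | $5$ | $0$ | $0$ | $0$ |

In each row the $\delta$'s sum to $5=|\lambda/\mu|$, as in Step 1. Weighted by $w$, the columns $\delta_{11}$ and $\delta_{12}$ each sum to $0$, as in Step 2. The last two columns give $60=Z_{(3)}$ and $75=Z_{(2,1)}$, as in Step 3. So (5) reads $5\cdot27=60+75$.

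**Remark.** The proof of the Proposition used only once that weights are constant along diagonals, namely to replace $z(\lambda)-z(D_r)$ by $z(\lambda/\mu)$. If every box of $\lambda$ has its own independent weight, with $z$ and $h$ defined accordingly, the same argument proves the more general identity
$$\sum_{D\in\mathcal E(\lambda/\mu)}z(\lambda\setminus D)\prod_{u\in D}h(u)=\sum_{u\text{ addable}}Z_{\mu\cup\{u\}}.$$
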